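\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\midbin}{\binom{n}{\lfloor n/2\rfloor}}

\title{Asymptotic Duality for $k$-Part Sperner Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Split an $n$-set into $k$ parts, and forbid pairs $A\subsetneq B$ for which
$B\setminus A$ lies in one part. For two parts, Katona and Kleitman found the
largest such family, and a covering by chains certifies their bound. For three
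or more parts we prove that this min-max relation holds asymptotically, for any
number of parts of any sizes, as soon as one part is large. This gives the
Ramsey--Sperner constants $\varphi_\ell(k)$ of F\"uredi, Griggs, Odlyzko and
Shearer as the common value of two dual Gaussian optimization problems, and it
shows that $\varphi_\ell(k)=\ell\varphi_1(k)$. We also find the second term of
$\varphi_\ell(k)$ for large $k$, and an explicit asymptotic formula for the
Ramsey--Sperner function whenever $k\to\infty$ and $n/k\to\infty$.

\medskip\noindent
\textbf{Mathematics Subject Classifications (2020)} 05D05, 06A07, 05B40, 90C46.
\end{abstract}

\section{Introduction}

Our subject is Sperner's theorem for a ground set that is split into parts. Let
$X$ be a set of $n$ elements with a partition $X_1,\dots,X_k$, where empty parts
are allowed. Put $n_i=|X_i|$ and $\nn=(n_1,\dots,n_k)$. The Boolean lattice
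$2^X$ is the product of the lattices $2^{X_i}$. A \emph{unichain} is a chain in
$2^X$ whose members agree outside one part. An \emph{$\ell$-semiantichain} is a
family with at most $\ell$ members on every unichain. For $\ell=1$ we speak of a
\emph{semiantichain}, as Tovey and West~\cite{TW} do for products of two posets.
Such families are also called $k$-part or $k$-color Sperner families.

Let $s_\ell(\nn)$ be the largest size of an $\ell$-semiantichain, and let
$u(\nn)$ be the least number of unichains that cover $2^X$. Clearly
$s_\ell(\nn)\le \ell\,u(\nn)$. Katona~\cite{Kat66} and Kleitman~\cite{Kle}
discovered that Sperner's bound persists for two parts. The standard proof, with
products of symmetric chains, gives their result in min-max form.

\begin{theorem}\label{thm:kk}
If $k\le 2$, then $s_1(\nn)=u(\nn)=\midbin$.
\end{theorem}

With three parts there are semiantichains larger than the middle level.
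The \emph{Ramsey--Sperner function} $f_\ell(n,k)$ is the maximum of
$s_\ell(\nn)$ over all partitions of an $n$-set into $k$ parts.

\begin{problem}\label{prob:main}
Determine $s_\ell(\nn)$ and $f_\ell(n,k)$ asymptotically for $k\ge3$.
\end{problem}

The earlier work on this problem includes the following.
\begin{itemize}
\item Katona~\cite{Kat73} and Griggs and Kleitman~\cite{GK} give additional
  conditions under which Sperner's bound holds for three parts.
\item Griggs~\cite{Gri}, Sali~\cite{Sal} and F\"uredi~\cite{Fur} estimate
  $f_1(n,k)$ in terms of $\midbin$ and a factor depending on $k$.
\item Griggs, Odlyzko and Shearer~\cite{GOS}, for $\ell=1$, and F\"uredi,
  Griggs, Odlyzko and Shearer~\cite{FGOS}, for all $\ell$, prove that the limit
  \[
  \varphi_\ell(k)=\lim_{n\to\infty} f_\ell(n,k)\Big/\midbin
  \]
  exists. They show that $\varphi_1(3)>1$ and that
  $\varphi_\ell(k)\sim\ell\sqrt{\pi k/(4\ln k)}$ as $k\to\infty$.
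\item P.~L.~Erd\H{o}s and Katona~\cite{EK} reduce weighted versions of the
  problem to families defined by the sizes $|A\cap X_i|$. Aydinian, Czabarka,
  Erd\H{o}s and Sz\'ekely~\cite{ACES} survey the area and discuss it in terms of
  graph products and linear programming.
\end{itemize}
To our knowledge, no asymptotically matching families and coverings were known
for any fixed $k\ge3$ when the parts grow proportionally.

The remainder of this introduction describes the fractional version of the
problem. Section~\ref{sec:const} constructs semiantichains and unichain
coverings from fractional solutions. Our main result, Theorem~\ref{thm:main} in
Section~\ref{sec:dual}, says that
\[
s_\ell(\nn)=(1-o(1))\,\ell\,u(\nn)\qquad\text{as }\max_i n_i\to\infty,
\]
uniformly in $k$ and in the sizes of the other parts. Section~\ref{sec:size}
evaluates the optimum. Theorem~\ref{thm:formula} is a min-max formula for
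$\varphi_\ell(k)$, Theorem~\ref{thm:second} gives its second term for large $k$,
and Theorem~\ref{thm:growing} determines $f_\ell(n,k)$ asymptotically when $k$
and $n/k$ both grow. For fixed $k\ge3$ our answer to Problem~\ref{prob:main} is
the value of an explicit optimization problem. We do not obtain a closed
expression for that value. In Section~\ref{sec:comm} we show that products of
symmetric chains do not give the right constant for three parts, and we list
some open problems.

\subsection{The fractional problem}\label{ssec:frac}

The \emph{level vector} of $A\subseteq X$ is $(|A\cap X_1|,\dots,|A\cap X_k|)$.
It lies in the \emph{grid} $\prod_i\{0,\dots,n_i\}$. Let
$w(x)=2^{-n}\prod_i\binom{n_i}{x_i}$ be the probability that a uniformly random
set has level vector $x$. A \emph{line} in direction $i$ is a subset of the grid
obtained by fixing all coordinates except the $i$th. A \emph{fractional packing}
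is a function $f\ge0$ on the grid whose sum on every line is at most $1$. Let
$\lambda(\nn)$ be the maximum of $\sum_x w(x)f(x)$ over all fractional packings.
The next statement is the usual consequence of Lubell's argument~\cite{Lub}.

\begin{proposition}\label{prop:sandwich}
We have $s_1(\nn)\le 2^n\lambda(\nn)\le u(\nn)$.
\end{proposition}
\begin{proof}
Given a semiantichain, let $f(x)$ be the proportion of the sets with level
vector $x$ that belong to it. For a line in direction $i$, choose a uniformly
random maximal chain in $2^{X_i}$ and uniformly random sets of the prescribed
sizes in the other parts. The resulting unichain contains at most one member of
the family, and the expected number of members is the sum of $f$ on the line.
So $f$ is a fractional packing, which gives the first inequality.

Given a fractional packing $f$, assign the weight $f(x)$ to every set with level
vector $x$. Each unichain has weight at most $1$, and the total weight is
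$2^n\sum_x w(x)f(x)$. This gives the second inequality.
\end{proof}

\section{Constructions}\label{sec:const}

Throughout, $A$ is a uniformly random subset of $X$ and $Y_i=2|A\cap X_i|-n_i$.
Thus the $Y_i$ are independent, and $Y_i$ is a sum of $n_i$ random signs.

We start with a family and a covering that are both standard in this subject;
see~\cite{Fur,GOS}.

\begin{lemma}\label{lem:residue}
For every integer $q\ge\ell$,
\[
s_\ell(\nn)\ge\frac{\ell}{q}\,2^n\,\PP\big(\max_i|Y_i|\le q-1\big).
\]
\end{lemma}
\begin{proof}
The condition $|Y_i|\le q-1$ confines $|A\cap X_i|$ to at most $q$ consecutive
integers. Among the sets that satisfy all these conditions, those on one
unichain therefore have distinct sizes modulo $q$. Keep the $\ell$ most frequent
residues.
\end{proof}

Fix a symmetric chain decomposition~\cite{BTK} of every $2^{X_i}$. Let $L_i$ be
the number of members of the chain that contains $A\cap X_i$, and put
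$L=\max_i L_i$.

\begin{lemma}\label{lem:boxes}
We have $u(\nn)\le 2^n\,\E[1/L]$. If $n_i\ge1$ and $s>0$, then
\[
\E[1/L]\le n_i^{-1/2}\qquad\text{and}\qquad
\E[1/L]\le \frac1s+n_i^{-1/2}\,\PP\big(|Y_j|<s\text{ for all }j\ne i\big).
\]
\end{lemma}
\begin{proof}
The decompositions split $2^X$ into products of $k$ chains. Cover each product
by unichains parallel to its longest side. This uses $\sum_A 1/L(A)$ unichains.
Next, $\E[1/L_i]=2^{-n_i}\binom{n_i}{\lfloor n_i/2\rfloor}\le n_i^{-1/2}$, and
$L_j\ge|Y_j|+1$ by the symmetry of the chains. If $|Y_j|\ge s$ for some
$j\ne i$, then $1/L\le1/s$. Otherwise use $1/L\le 1/L_i$ and independence.
\end{proof}

These two constructions match when the largest deviation is concentrated.

\begin{lemma}\label{lem:conc}
Let $\nu=\max_i n_i\ge1$, $M=\max_i|Y_i|$ and $\mu=\E M$. Then
$\operatorname{Var}M\le4\nu$. If $0<\eps\le1/2$ and $\mu\ge\eps^{-3}\sqrt\nu$,
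then $\E[1/L]\le(1+10\eps)/\mu$.
\end{lemma}
\begin{proof}
Let $M_a$ be the value of $M$ after resampling whether the element $a$ belongs
to $A$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that
$\operatorname{Var}M\le\sum_a\E(M-M_a)_+^2$. For given $A$, fix a part at which
the maximum is attained. Only elements of this part can decrease $M$, and each
by at most $2$. Hence $\operatorname{Var}M\le4\nu$.

Put $s=(1-\eps)\mu$ and let $n_i=\nu$. Chebyshev's inequality gives
$\PP(M<s)\le4\nu/(\eps\mu)^2$ and $\PP(|Y_i|<s)\ge1/2$. By independence, the
probability in Lemma~\ref{lem:boxes} is at most $8\nu/(\eps\mu)^2$. Thus
\[
\E[1/L]\le\frac1{(1-\eps)\mu}+\frac{8\sqrt\nu}{\eps^2\mu^2}
\le\frac{1+10\eps}{\mu}.\qedhere
\]
\end{proof}

If $M$ is not concentrated, a few large parts have to be treated separately. For
the rest of this section we call $X_1,\dots,X_h$ the \emph{head} and the
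remaining parts the \emph{tail}. The words grid, line and fractional packing,
and the weights $w$, refer to the head alone. The variables $M$ and $L$ refer to
the tail alone, with $M=0$ and $L=1$ if the tail has no elements. For a positive
integer $q$ define
\begin{equation}\label{eq:capped}
\Lambda_q=\max\Big\{\sum_x w(x)f(x):\ f\text{ is a fractional packing and }
f\le1/q\Big\}.
\end{equation}

To turn a solution of~\eqref{eq:capped} into a family we use the theorem of
Pippenger and Spencer~\cite{PS}, in the form for maximum degrees that is
contained in Kahn~\cite{Kahn}.

\begin{theorem}\label{thm:ps}
For all $r\ge2$ and $\eps>0$ there is $\delta>0$ with the following property.
Suppose that in an $r$-uniform hypergraph every vertex lies in at most $D$
edges, and every two vertices lie together in at most $\delta D$ edges. Then the
edges can be partitioned into at most $(1+\eps)D$ matchings.
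\end{theorem}

\begin{proposition}\label{prop:pack}
For all $h\ge1$ and $\eps>0$ there is $q_0$ such that, for all
$q\ge\max\{q_0,\ell\}$ and all sizes of the parts,
\[
s_\ell(\nn)\ge(1-\eps)\,\ell\,\Lambda_q\,2^n\,\PP(M\le q-1).
\]
\end{proposition}
\begin{proof}
Let $f$ be optimal in~\eqref{eq:capped}. Extend the grid by one coordinate
$r\in\ZZ_q$, so that every cell $(x,r)$ lies on $h+1$ lines. Give this cell the
weight $w(x)/q$.

Let $D\ge q$ be large. For every cell $(x,r)$ create $\lfloor Df(x)\rfloor$
edges, each consisting of the $h+1$ lines through the cell and one new vertex of
its own. All degrees are at most $D$; for lines in the new direction this holds
because $f\le1/q$. Two lines have at most one common cell, so two vertices lie
together in at most $D/q$ edges. Hence Theorem~\ref{thm:ps} applies if $q$ is
large in terms of $h$ and $\eps$.

Give each edge the weight of its cell. The total weight is
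$\sum_x\lfloor Df(x)\rfloor w(x)\ge D\Lambda_q-1$. For large $D$, one of the
matchings therefore has weight at least $(1-\eps)\Lambda_q$. Its cells form a
set $N$ with at most one cell on every line.

For $A\subseteq X$, let $x(A)$ be its level vector in the head, and let $r(A)$
be the number of its elements in the tail, modulo $q$. For $c\in\ZZ_q$ put
\[
\mathcal F_c=\big\{A:\ M(A)\le q-1\text{ and }(x(A),\,r(A)+c+j)\in N
\text{ for some }j\in\{0,\dots,\ell-1\}\big\}.
\]
On a unichain that varies in a head part, $r(A)$ is constant, and each $j$
contributes at most one member. On a unichain that varies in a tail part, $x(A)$
is constant, and the sets with $M(A)\le q-1$ have distinct values of $r(A)$.
Again each $j$ contributes at most one member. So $\mathcal F_c$ is an
$\ell$-semiantichain.

If $M(A)\le q-1$ and $N$ has a cell with first entry $x(A)$, then $A$ belongs to
exactly $\ell$ of the $q$ families. Since head and tail are independent, the
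average size of $\mathcal F_c$ is $\ell\,2^n\,\PP(M\le q-1)$ times the weight
of~$N$.
\end{proof}

For the covering we shall let every set choose a direction at random. We then
need the width of a random subset of a Boolean lattice whose density depends on
the level. For constant density much sharper results are known~\cite{KK,BMT}.
The proof below combines Lubell's random chain with the second moment
computation used for directed polymers in high dimension~\cite{Bol}.

\begin{lemma}\label{lem:width}
Let $W$ be the set of integers in $[N/4,3N/4]$, let $p\colon W\to[p_0,1]$ with
$p_0N\ge80$, and let $0<\eps<1$. Form $\mathcal R$ by including each subset $B$
of an $N$-set with $|B|\in W$ independently with probability $p(|B|)$. Then the
expected least number of chains covering $\mathcal R$ is at most
\[
\frac{1}{1-\eps}\max_{x\in W}p(x)\binom Nx+\frac{48\cdot2^N}{\eps^2p_0N}.
\]
\end{lemma}
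\begin{proof}
Let $\xi_B$ be the indicator of $B\in\mathcal R$. Consider all chains
$C=(C_x)_{x\in W}$ with $|C_x|=x$, and let $\pi$ be the uniform distribution on
them. Give $C$ the random weight $\pi(C)\prod_{x\in W}\xi_{C_x}/p(x)$. The total
weight $Z$ has expectation $1$. For $|B|=x$, the chains through $B$ have weight
\[
\frac{\xi_B\,Z_B}{p(x)\binom Nx},
\]
where $Z_B$ is the average of $\prod_{z\ne x}\xi_{C_z}/p(z)$ over the chains $C$
through $B$. We have $\E Z_B=1$.

Let $C$ and $C'$ be independent uniformly random chains through $B$, and let $K$
be the number of levels $z\ne x$ with $C_z=C'_z$. Then
$\E Z_B^2\le\E\,p_0^{-K}$. Suppose that the chains agree on a level $z\ge x$.
Whatever they do below $z$, they agree on level $z+j$ with probability
$1/\binom{N-z}{j}$. If $z+j\in W$, then $j\le N-z-2$. So the sum of these
probabilities over $j\ge1$ is at most
\[
\frac1{N-z}+\frac{N-z}{\binom{N-z}2}\le\frac4{N-z}\le\frac{16}N.
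\]
It follows that the expected number of $t$-element sets of levels above $x$ on
which the chains agree is at most $(16/N)^t$. The same holds below $x$, and the
two sides are independent. Put $\rho=16/(p_0N)\le1/5$. Expanding
$p_0^{-K}\le(1+1/p_0)^K$ as a sum over sets of levels, we get
\[
\E Z_B^2\le\Big(\sum_{t\ge0}\rho^t\Big)^2\le1+3\rho.
\]
Call $B$ \emph{bad} if $Z_B<1-\eps$. By Chebyshev's inequality this has
probability at most $48/(\eps^2p_0N)$.

Let $y=\max_x p(x)\binom Nx$. The chains through a member of $\mathcal R$ that
is not bad have weight at least $(1-\eps)/y$. No chain passes through two
members of an antichain. Hence the width of $\mathcal R$ is at most
$yZ/(1-\eps)$ plus the number of bad sets. Apply Dilworth's theorem~\cite{Dil}
and take expectations.
\end{proof}

\begin{proposition}\label{prop:cover}
Fix $h\ge1$, $c>0$ and $0<\eps<1$, and suppose that $cm\le n_i\le m$ for all
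$i\le h$. Let numbers $y_J\ge0$ for the lines $J$ and $z_x\ge0$ for the grid
points $x$ satisfy
\begin{equation}\label{eq:dual}
z_x+\sum_{J\ni x}y_J\ge w(x)\qquad\text{for all }x.
\end{equation}
Then, as $m\to\infty$,
\[
\frac{u(\nn)}{2^n}\le\frac1{1-\eps}\sum_J y_J+\E[1/L]\sum_x z_x+O(m^{-3/4}),
\]
where the implied constant depends only on $h$, $c$ and $\eps$.
\end{proposition}
\begin{proof}
Let $n'=n_1+\dots+n_h$. Call a subset of the head \emph{central} if its level
vector satisfies $n_i/4\le x_i\le3n_i/4$ for all $i\le h$. By Hoeffding's
inequality, the proportion of sets that are not central is at most
$2he^{-cm/8}$. Every subset of $X$ whose head part is not central gets a
unichain of its own.

Let $J_i(x)$ be the line through $x$ in direction $i$, and put $\eta=m^{-1/4}$.
Define
\[
a_0(x)=\min\Big\{1,\frac{z_x}{w(x)}\Big\},\qquad
a_i(x)=\min\Big\{1,\frac{y_{J_i(x)}}{w(x)}\Big\}+\eta\quad(1\le i\le h).
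\]
By~\eqref{eq:dual}, the sum of these $h+1$ numbers lies between $1$ and $2h+1$.
Divide them by their sum to obtain probabilities $p_i(x)$. Then
$p_i(x)\le a_i(x)$ for all $i$, and $p_i(x)\ge\eta/(2h+1)$ for $i\ge1$.
Independently, give each central set with level vector $x$ the label $i$ with
probability $p_i(x)$.

Fix $i\ge1$ and fix the intersections with all other head parts, with sizes in
the central ranges. This defines a copy of $2^{X_i}$ lying over a line $J$.
There are $b_J=\prod_{j\le h,\,j\ne i}\binom{n_j}{x_j}$ such copies over $J$,
where $x$ is any point of $J$. For central $x\in J$,
\[
p_i(x)\binom{n_i}{x_i}\le\frac{2^{n'}y_J}{b_J}+\eta\,2^{n_i}n_i^{-1/2}.
\]
By Lemma~\ref{lem:width}, the expected number of chains needed for the sets with
label $i$ in this copy is at most
\[
\frac{2^{n'}y_J}{(1-\eps)b_J}+2^{n_i}\,O(m^{-3/4}).
\]
Sum over all copies and all $i\ge1$, and combine each chain with each of the
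$2^{n-n'}$ subsets of the tail. In expectation this gives at most
$2^n\big(\sum_Jy_J/(1-\eps)+O(m^{-3/4})\big)$ unichains.

The expected number of sets with label $0$ is at most $2^{n'}\sum_xz_x$. By
Lemma~\ref{lem:boxes} applied to the tail, all extensions of one such set can be
covered by $2^{n-n'}\E[1/L]$ unichains. Now all of $2^X$ is covered, and some
labelling uses no more than the expected number of unichains.
\end{proof}

\section{The duality theorem}\label{sec:dual}

\begin{theorem}\label{thm:main}
For every $\ell\ge1$ and $\eps>0$ there is $m_0$ with the following property.
For any number of parts of any sizes with $\max_i n_i\ge m_0$,
\[
(1-\eps)\,\ell\,u(\nn)\le s_\ell(\nn)\le\ell\,u(\nn).
\]
\end{theorem}
\begin{proof}
It suffices to prove $s_\ell(\nn)\ge(1-O(\eps))\,\ell\,u(\nn)$ for small $\eps$.
In this proof the implied constants are absolute. Order the parts so that
$m=n_1\ge n_2\ge\dots\ge n_k$, and let $m$ be large in terms of $\eps$ and
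$\ell$. Put $\mu_0=\E\max_i|Y_i|$, where the maximum is over all parts.

\medskip\noindent\textbf{Case 1.} $\mu_0\ge\eps^{-3}\sqrt m$.

Put $q=\lceil(1+\eps)\mu_0\rceil+1$. By Lemma~\ref{lem:conc} and Chebyshev's
inequality, $\max_i|Y_i|\le q-1$ with probability at least $1-4\eps^4$. So
Lemma~\ref{lem:residue} gives $s_\ell(\nn)\ge(1-O(\eps))\,\ell\,2^n/\mu_0$.
Lemmas~\ref{lem:boxes} and~\ref{lem:conc} give $u(\nn)\le(1+10\eps)2^n/\mu_0$.

\medskip\noindent\textbf{Case 2.} $\mu_0<\eps^{-3}\sqrt m$.

By Markov's inequality, with probability at least $1/2$ we have
$|Y_i|\le2\eps^{-3}\sqrt m$ for all $i$. This has two consequences. First,
Lemma~\ref{lem:residue} yields
\begin{equation}\label{eq:floor}
\frac{u(\nn)}{2^n}\ge\frac{s_1(\nn)}{2^n}\ge\frac{\eps^3}{6\sqrt m}.
\end{equation}
Second, let the head consist of the $h\ge1$ parts with $n_i>\eps^{14}m$. By the
central limit theorem, each of them has $|Y_i|>2\eps^{-3}\sqrt m$ with
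probability at least some $\theta=\theta(\eps)>0$. Hence $(1-\theta)^h\ge1/2$,
and $h$ is bounded in terms of $\eps$.

Let $M$ and $L$ refer to the tail, and put
\[
\mu=\E M,\qquad\tau=\max\{\mu,\eps^4\sqrt m\},\qquad
q=\lceil(1+\eps)\tau\rceil+1.
\]
Then $q\le(1+2\eps)\tau$. All tail parts have size at most $\eps^{14}m$, so
Lemma~\ref{lem:conc} gives $\PP(M>q-1)\le4\eps^{14}m/(\eps\tau)^2\le4\eps^4$.
Since $h$ is bounded and $q$ is large, Proposition~\ref{prop:pack} shows that
\begin{equation}\label{eq:lower}
s_\ell(\nn)\ge(1-O(\eps))\,\ell\,\Lambda_q\,2^n.
\end{equation}
We claim that
\begin{equation}\label{eq:upper}
\frac{u(\nn)}{2^n}\le(1+O(\eps))\Lambda_q+O\big(\eps^4/\sqrt m\big).
\end{equation}
By~\eqref{eq:floor}, the last term is $O(\eps)\,u(\nn)/2^n$. So the theorem
follows from~\eqref{eq:lower} and~\eqref{eq:upper}.

Suppose first that $\mu\ge\eps^4\sqrt m$. Then the second part of
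Lemma~\ref{lem:conc} applies to the tail, and $\E[1/L]\le(1+O(\eps))/q$. Linear
programming duality for~\eqref{eq:capped} gives a solution of~\eqref{eq:dual}
with $\sum_Jy_J+\sum_xz_x/q=\Lambda_q$. Now~\eqref{eq:upper} follows from
Proposition~\ref{prop:cover}.

Suppose next that $\mu<\eps^4\sqrt m$, so that $q=O(\eps^4\sqrt m)$. Let $f$ be
an optimal fractional packing for the head, without the condition $f\le1/q$, and
let $\Lambda$ be its value. By duality there is a solution of~\eqref{eq:dual}
with $z=0$ and $\sum_Jy_J=\Lambda$. By Proposition~\ref{prop:cover} it remains
to show $\Lambda\le\Lambda_q+O(q/m)$.

Extend $f$ and $w$ by zero outside the grid, let $e_1$ be the first unit vector,
and define $g(x)=\frac1q\sum_{r=0}^{q-1}f(x-re_1)$ on the grid. This is a
fractional packing. Moreover $g\le1/q$, because the $q$ points $x-re_1$ are
collinear. By Fourier inversion, consecutive values of $2^{-m}\binom mj$ differ
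by at most
\[
\frac1{2\pi}\int_{-\pi}^{\pi}|t|\cos^m(t/2)\,dt=O(1/m).
\]
Therefore, for $0\le r<q$,
\[
|w(x+re_1)-w(x)|\le O(q/m)\prod_{2\le i\le h}2^{-n_i}\binom{n_i}{x_i}.
\]
Multiply by $f(x)$ and sum, first over $x_1$ and then over the other
coordinates. The result is $O(q/m)$. Averaging over $r$ gives
$\Lambda_q\ge\sum_xw(x)g(x)\ge\Lambda-O(q/m)$, as required.
\end{proof}

\section{The size of a largest family}\label{sec:size}

From now on all notation refers to all $k$ parts again.

Let $\rho(t)=\rho_1(t_1)\cdots\rho_k(t_k)$ be a product of bounded probability
densities on $\RR$. Call a Borel function $F\ge0$ on $\RR^k$ \emph{admissible}
if its integral along every line parallel to a coordinate axis is at most $1$.
Define
\[
\Phi[\rho]=\sup_{F\text{ admissible}}\int_{\RR^k}F\rho,\qquad
\Psi[\rho]=\inf\sum_{i=1}^k\int_{\RR^{k-1}}G_i .
\]
The infimum is over Borel functions $G_1,\dots,G_k\ge0$ such that $G_i$ does not
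depend on $t_i$ and $\sum_iG_i\ge\rho$. Let $\Sigma_k$ be the set of positive
vectors $\sigma\in\RR^k$ with $\sum_i\sigma_i^2=1$. For $\sigma\in\Sigma_k$ put
\[
\gamma_\sigma(t)=\prod_{i=1}^k\frac{e^{-t_i^2/(2\sigma_i^2)}}{\sqrt{2\pi}\,\sigma_i}.
\]

\begin{theorem}\label{thm:formula}
Fix $k$ and $\ell$. If $n\to\infty$ and $n_i/n\to\sigma_i^2$ for some
$\sigma\in\Sigma_k$, then
\begin{equation}\label{eq:limit}
s_\ell(\nn)\Big/\midbin\ \longrightarrow\ \ell\sqrt{2\pi}\,\Phi[\gamma_\sigma].
\end{equation}
Moreover,
\[
\varphi_\ell(k)=\ell\sqrt{2\pi}\max_{\sigma\in\Sigma_k}\Phi[\gamma_\sigma]
=\ell\sqrt{2\pi}\max_{\sigma\in\Sigma_k}\Psi[\gamma_\sigma].
\]
In particular, $\varphi_\ell(k)=\ell\,\varphi_1(k)$.
\end{theorem}
\begin{proof}
For two product densities $\rho$ and $\rho'$, telescoping gives
\[
|\rho-\rho'|\le\sum_i\|\rho_i-\rho_i'\|_\infty H_i,\qquad
H_i=\prod_{j<i}\rho_j\prod_{j>i}\rho_j'.
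\]
Here $H_i$ is a probability density in the variables other than $t_i$. So
$\int FH_i\le1$ for every admissible $F$, and a multiple of $H_i$ may be added
to $G_i$. It follows that both $\Phi$ and $\Psi$ change by at most
$\sum_i\|\rho_i-\rho_i'\|_\infty$ when $\rho$ is replaced by $\rho'$.

Put $d=2/\sqrt n$. To each grid point $x$ assign the half-open cube of side $d$
with center $d(x-\nn/2)$. Let $\rho^{\nn}$ be the product density that equals
$w(x)/d^k$ on this cube and vanishes outside all cubes. Given an admissible $F$,
let $f(x)$ be $d$ times its average on the cube of $x$. This is a fractional
packing, and hence $\Phi[\rho^{\nn}]\le\lambda(\nn)/d$. Conversely, a fractional
packing $f$ gives the admissible step function $f/d$. An optimal solution
$(y_J)$ of the dual linear program gives step functions $G_i$ with values
$y_J/d^k$ and total integral $\lambda(\nn)/d$. Since $\Phi\le\Psi$ always holds,
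\[
\Phi[\rho^{\nn}]=\Psi[\rho^{\nn}]=\lambda(\nn)/d.
\]
By the local limit theorem, the factors of $\rho^{\nn}$ converge uniformly to
those of $\gamma_\sigma$. Thus
$\lambda(\nn)/d\to\Phi[\gamma_\sigma]=\Psi[\gamma_\sigma]$.
Proposition~\ref{prop:sandwich} and Theorem~\ref{thm:main} give
$s_\ell(\nn)\sim\ell\,2^n\lambda(\nn)$, and $2^nd\sim\sqrt{2\pi}\midbin$. This
proves~\eqref{eq:limit}.

Consequently $\varphi_\ell(k)\ge\ell\sqrt{2\pi}\,\Phi[\gamma_\sigma]$ for all
$\sigma\in\Sigma_k$. For the converse, take partitions attaining $f_\ell(n,k)$,
and pass to a subsequence on which all $n_i/n$ converge. Delete the parts with
limit $0$. They have $n''=o(n)$ elements in total, and deleting them divides
$s_\ell$ by at most $2^{n''}$. The size of the middle level is divided by
$(1+o(1))2^{n''}$. Now split one remaining part into nearly equal pieces, so
that there are $k$ parts again. Splitting cannot decrease $s_\ell$.
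Applying~\eqref{eq:limit} to the new partitions, we find $\sigma\in\Sigma_k$
with $\varphi_\ell(k)\le\ell\sqrt{2\pi}\,\Phi[\gamma_\sigma]$.
\end{proof}

Lemma~\ref{lem:boxes} has the following continuous form. Let
$\chi_1,\dots,\chi_k$ be independent with density
$\sqrt{2/\pi}\,x^2e^{-x^2/2}$ on $x>0$. A uniformly random point of
$[-\chi_i,\chi_i]$ is standard normal. So $\gamma_\sigma$ is the average of the
uniform densities on the boxes $\prod_i[-\sigma_i\chi_i,\sigma_i\chi_i]$.
Integrating an admissible $F$ along the longest side of each box gives
\begin{equation}\label{eq:boxbound}
\Phi[\gamma_\sigma]\le\E\,\frac1{2\max_i\sigma_i\chi_i}.
\end{equation}
For large $k$ this bound is accurate enough to give a second term.

\begin{theorem}\label{thm:second}
As $k\to\infty$,
\[
\varphi_\ell(k)=\ell\sqrt{\frac{\pi k}{4\ln k}}
\Big(1-\frac{\ln\ln k}{4\ln k}+O\Big(\frac1{\ln k}\Big)\Big).
\]
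\end{theorem}
\begin{proof}
Let $T>1$ be defined by $kTe^{-T^2/2}=1$. Then $T^2=2\ln k+\ln\ln k+O(1)$. By
Theorem~\ref{thm:formula}, it suffices to show
$\varphi_1(k)=\sqrt{\pi k/2}\,\big(T^{-1}+O(T^{-3})\big)$.

For the lower bound take $\sigma_i=k^{-1/2}$ for all $i$. Let $F$ equal
$\sqrt k/(2T)$ on the cube $[-T/\sqrt k,T/\sqrt k]^k$ and $0$ elsewhere. The
complement of the cube has Gaussian measure at most $ke^{-T^2/2}/T=T^{-2}$.
Hence $\varphi_1(k)\ge\sqrt{\pi k/2}\,(T^{-1}-T^{-3})$.

For the upper bound let $\sigma\in\Sigma_k$, put $v_i=k\sigma_i^2$ and
$V=\max_i\sqrt{v_i}\chi_i$, and let $v_1\ge1$ be the largest $v_i$.
By~\eqref{eq:boxbound} we must show $\E[1/V]\le T^{-1}+O(T^{-3})$. Since
$\E[1/\chi_1]=\sqrt{2/\pi}<1$, this is clear if $v_1\ge T^2$. So assume that all
$v_i<T^2$.

Fix $s\in[T/2,T]$ and put $g(v)=sv^{-1/2}e^{-s^2/(2v)}$. Integration by parts
shows that $\PP(\sqrt{v_i}\chi_i\ge s)\ge\sqrt{2/\pi}\,g(v_i)$. With $a=s^2/2$
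we have $g''(v)/g(v)=(a^2-3av+3v^2/4)/v^4$. Hence $g$ is convex on $(0,s^2/6]$,
and this interval contains $1$. On $[s^2/6,T^2]$ we have $g\ge1/10$, while the
tangent to $g$ at $1$ is at most $T^5e^{-T^2/8}=o(1)$. So $g$ lies above this
tangent on all of $(0,T^2]$. Since $\sum_iv_i=k$, it follows that
\[
\sum_i\PP(\sqrt{v_i}\chi_i\ge s)\ge\sqrt{2/\pi}\;k\,g(1)
=\sqrt{2/\pi}\;\frac sT\,e^{(T^2-s^2)/2}\ge\tfrac13e^{T(T-s)/2}.
\]
By independence, $\PP(V<s)\le\exp(-\frac13e^{T(T-s)/2})$.

Now use $\E[1/V]=\int_0^\infty\PP(V<s)s^{-2}\,ds$. The range $s\ge T$
contributes at most $1/T$. The range $T/2\le s\le T$ contributes $O(T^{-3})$, by
the last estimate. The range $s\le T/2$ contributes at most
\[
\E\Big[\frac1{\sqrt{v_1}\chi_1}\Big]\,
\PP\big(\sqrt{v_i}\chi_i<T/2\text{ for all }i\ge2\big)
\le\exp\big(1-\tfrac13e^{T^2/4}\big)=O(T^{-3}).\qedhere
\]
\end{proof}

When $k$ grows with $n$, large deviations replace the Gaussian tails. For
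$0\le v\le1$ let
\[
I(v)=\tfrac12(1+v)\ln(1+v)+\tfrac12(1-v)\ln(1-v)
=\sum_{j\ge1}\frac{v^{2j}}{2j(2j-1)}.
\]
The quotient $I(v)/v^2$ increases from $1/2$ to $\ln2$. For a sum $S_N$ of $N$
random signs and $0\le y\le N$ we use the standard estimates
\begin{equation}\label{eq:tails}
\PP(|S_N|\ge y)\le2e^{-NI(y/N)},\qquad
\PP(S_N=y)\ge(2N)^{-1/2}e^{-NI(y/N)}.
\end{equation}
In the second one, $y$ is an integer with the parity of $N$.

\begin{theorem}\label{thm:growing}
Fix $\ell$, and let $k\to\infty$ and $a=n/k\to\infty$. Define $v\in(0,1]$ by
$I(v)=\min\{(\ln k)/a,\ \ln2\}$. Then
\[
f_\ell(n,k)=(1+o(1))\,\frac{\ell\,2^n}{av}.
\]
\end{theorem}
\begin{proof}
Put $t=av$. The bounds on $I(v)/v^2$ give $t^2\le2a\ln k$ and
$t/\sqrt a\to\infty$. Fix $0<\eps<1/4$.

For the lower bound use parts of sizes $\lfloor a\rfloor$ and $\lceil a\rceil$,
and put $y=(1+\eps)t$. If $y>n_i$, then $|Y_i|<y$ always. Otherwise, for large
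$a$, we have $v<1$, $y/n_i\ge v$ and $y^2/n_i\ge(1+\eps)t^2/a$. Hence
\[
n_iI(y/n_i)\ge\frac{y^2}{n_i}\,\frac{I(v)}{v^2}\ge(1+\eps)\,aI(v)=(1+\eps)\ln k.
\]
By~\eqref{eq:tails}, all $|Y_i|$ are below $y$ with probability at least
$1-2k^{-\eps}$. Lemma~\ref{lem:residue} with $q=\lceil y\rceil+1$ gives
$f_\ell(n,k)\ge(1-o(1))\,\ell\,2^n/y$.

For the upper bound consider any partition. If some $n_i\ge t^2$, then
$u(\nn)\le2^n/t$ by Lemma~\ref{lem:boxes}. So assume that all $n_i<t^2$. Put
$b=\lceil(1-\eps)a\rceil$. The parts of size at least $b$ contain at least
$\eps n$ elements, so there are at least $\eps n/t^2\ge\eps k/(2\ln k)$ of them.

Put $s=(1-3\eps)t$. For $s\le y\le(1-2\eps)t$ we have $y/b\le v$, and so
\[
bI(y/b)\le\frac{y^2}b\,\frac{I(v)}{v^2}\le(1-\eps)\,aI(v)\le(1-\eps)\ln k.
\]
Since $t/\sqrt a\to\infty$, this range eventually contains at least $\sqrt{2b}$
integers of either parity. By~\eqref{eq:tails},
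$\PP(S_b\ge s)\ge k^{\eps-1}$. A sum of further signs is nonnegative with
probability at least $1/2$. Hence $\PP(|Y_i|\ge s)\ge k^{\eps-1}/2$ whenever
$n_i\ge b$. Apply Lemma~\ref{lem:boxes}, with $i$ one of these parts:
\[
\frac{u(\nn)}{2^n}\le\frac1s+\frac1{\sqrt b}
\Big(1-\frac{k^{\eps-1}}2\Big)^{\eps k/(2\ln k)-1}.
\]
The last term is $o(1/t)$, because $t/\sqrt b\le2\sqrt{\ln k}$. Since $\eps$ was
arbitrary, the theorem follows.
\end{proof}

In particular, $f_\ell(n,k)\sim\ell\sqrt{\pi k/(4\ln k)}\,\midbin$ for all
$k\to\infty$ with $k\ln k=o(n)$. If instead $k\ln k\ge n\ln2$ and $k=o(n)$, then
$f_\ell(n,k)\sim\ell k2^n/n$.

\begin{remark}\label{rem:bounded}
If $c=\lceil n/k\rceil$ is fixed and $n-(c-1)k\to\infty$, then
$f_1(n,k)\sim2^n/(c+1)$.
\end{remark}
\begin{proof}
For the lower bound use parts of size at most $c$ and $q=c+1$ in
Lemma~\ref{lem:residue}. For the upper bound we may pass to a subsequence. If
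the size of the largest part tends to infinity, then $u(\nn)=o(2^n)$ by
Lemma~\ref{lem:boxes}. If the sizes are bounded, then the number of parts with
at least $c$ elements tends to infinity. In that case $L\ge c+1$ with
probability $1-o(1)$, and Lemma~\ref{lem:boxes} applies again.
\end{proof}

\section{Further comments}\label{sec:comm}

\subsection{Products of symmetric chains}

The covering of Lemma~\ref{lem:boxes} is optimal for two parts, and it suffices
for Theorems~\ref{thm:second} and~\ref{thm:growing}. For three parts its limit
form~\eqref{eq:boxbound} is off by a constant factor.

\begin{proposition}
For $k=3$ and every $\sigma\in\Sigma_3$, inequality~\eqref{eq:boxbound} is
strict.
\end{proposition}
\begin{proof}
Let $F$ be admissible, and let $Q\subset Q'$ be the cubes centered at the origin
with sides $2$ and $3$. Call a coordinate \emph{outer} if its absolute value
exceeds $1$. Let $m_j$ be the integral of $F$ over the points of $Q'$ with
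exactly $j$ outer coordinates. The axis-parallel lines meeting $Q$ give
$3m_0+m_1\le3\cdot2^2$. The lines whose two fixed coordinates are outer give
$m_2+m_3\le3\cdot1^2$. Hence
\[
2\int_QF+\int_{Q'}F\le15.
\]
The proof of~\eqref{eq:boxbound} bounds these two integrals by $4$ and $9$. So
one of these bounds is too large by at least $2/3$. Changing the sides of a cube
by at most $\delta$ changes both the integral and its bound by $O(\delta)$,
uniformly in $F$. The random box in~\eqref{eq:boxbound} is close to $Q$ with
positive probability, and it is also close to $Q'$ with positive probability.
Therefore $\int F\gamma_\sigma$ falls short of the right-hand side
of~\eqref{eq:boxbound} by a positive amount independent of $F$.
\end{proof}

\subsection{Open problems}

Theorem~\ref{thm:formula} allows $\varphi_1(3)$ to be approximated from both
sides, but it does not describe an optimal solution. The problem defining $\Phi$
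is a transport problem with bounds on the $(k-1)$-dimensional marginals. For the
cost $xyz$ on the unit cube with uniform two-dimensional marginals, Gladkov,
Kolesnikov and Zimin~\cite{GKZ} found an optimal plan supported on the graph of
bitwise addition. Does a suitably scaled version of this plan attain
$\varphi_1(3)$? Is the maximum in Theorem~\ref{thm:formula} always attained by
equal parts?

If all parts have fewer than $m_0$ elements, then $s_1(\nn)\ge2^n/m_0$ by
Lemma~\ref{lem:residue}. Together with Theorem~\ref{thm:main}, this shows that
$u(\nn)/s_1(\nn)$ is bounded by an absolute constant. What is its supremum?
Finally, for $\ell=1$ the results of Section~\ref{sec:size} leave one range
open: $n=ck+r$ with fixed positive integers $c$ and $r$. There the answer may
depend on how the $r$ surplus elements are distributed.

\end{document}
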